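\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{\bfseries Sections of random polyhedra and the average number\\ of pivot steps in Borgwardt's model}
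\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear programs with $d$ variables and $m$ independent rotationally invariant constraints. We show that for all $m\ge d\ge2$ the expected number of pivot steps of Borgwardt's simplex algorithm is at most a universal constant times $d^{5/2}((2m/d)^{2/(d-1)}-1)^{1/2}$, and that the uniform distribution on the sphere attains this order for all $m$ and $d$. If $m$ is at most exponential in $d$, the order is $d^2\sqrt{\log(2m/d)}$, while Borgwardt's bound is $d^3$. For $m\ge3d$ we also find the largest possible order of the expected number of shadow vertices, and we obtain two-sided non-asymptotic estimates for Gaussian constraints. The proofs use sections similar to those in the theory of Poisson-Laguerre tessellations.
\end{abstract}

\tableofcontents

\section{Introduction}

The simplex method is one of the basic algorithms of optimization. For most pivot rules it needs exponentially many steps in the worst case, although it is fast in practice, and random polyhedra have long been used to explain this discrepancy. The classical setting is the \emph{rotation-symmetry model} of Borgwardt, in which one has to
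\begin{equation}\label{eq:LP}
 \text{maximize }\ip{v}{x}\quad\text{over}\quad P:=\{x\in\RR^d\colon \ip{a_i}{x}\le1,\ i=1,\dots,m\},
\end{equation}
where $a_1,\dots,a_m,v$ are independent rotationally invariant random vectors. Two quantities are central. The first is the \emph{shadow size} $S$, the number of vertices of the projection of $P$ onto a fixed plane. It bounds the length of a path followed by the shadow vertex pivot rule. The second is the total number $T$ of pivot steps of Borgwardt's \emph{dimension-by-dimension algorithm}, which solves \eqref{eq:LP} without a given starting vertex by optimizing successively over the sections $P\cap\RR^k$, $k=1,\dots,d$.

Borgwardt \cite{Bor82} proved that $\EE T$ is polynomially bounded. His analysis was developed in the monograph \cite{Bor87} and culminated in the estimates
\begin{equation}\label{eq:Borgwardt}
 \EE S\le C\,d^2m^{1/(d-1)},\qquad \EE T\le C\,d^3m^{1/(d-1)}
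\end{equation}
of \cite{Bor99}, which hold for all $m\ge d$ and identically distributed $a_i$ (see \cite{GB14} for more general right-hand sides). More is known when $d$ is fixed and $m\to\infty$. In this regime the first bound in \eqref{eq:Borgwardt} is attained by the uniform distribution on the sphere, H\"ofner \cite{Hof95} replaced $d^3$ by $d^{5/2}$ in the second one, and for Gaussian constraints $\EE S$ is of order $d^{3/2}\sqrt{\log m}$ \cite{Bor87}. These asymptotic results say nothing about programs in which $m$ is, for instance, a multiple or a power of $d$. Dadush and Huiberts \cite[Section 1]{DH20} list the last two of them as known only for $m\to\infty$, and they return to the Gaussian lower bound in their section on open problems. The bounds of smoothed analysis \cite{ST04,DH20,HLZ23,BH25} hold for all $m$, but they do not apply to general rotationally invariant laws, and in the centred Gaussian case they give larger powers of $d$. Quadratic bounds as in \cite{AM85} concern sign-invariant models, whose instances are typically infeasible when $m/d$ is large. To our knowledge, the true order of $\EE S$ and $\EE T$ in the rotation-symmetry model, as a function of both $m$ and $d$, has remained open.

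In this article we determine this order. Put
\begin{equation}\label{eq:Phi}
 \Phi_d(t):=\sqrt{(d-1)\big(t^{2/(d-1)}-1\big)},\qquad t\ge1.
\end{equation}
We prove that for all $m\ge d\ge2$ and all rotationally invariant laws, which may differ from one constraint to another,
\begin{equation}\label{eq:main}
 \EE S\le C\,d^{3/2}\,\Phi_d(2m/d),\qquad \EE T\le C\,d^{2}\,\Phi_d(2m/d)
\end{equation}
with a universal constant $C$ (Theorems \ref{thm:shadow} and \ref{thm:pivots}). For the uniform distribution on the sphere the second inequality can be reversed for all $m\ge d$, and the first one for all $m\ge3d$. In particular H\"ofner's estimate holds without passing to the limit. For $m\le de^d$ the two orders are $d^{3/2}\sqrt{\log(2m/d)}$ and $d^2\sqrt{\log(2m/d)}$, so for polynomial $m$ the bounds \eqref{eq:Borgwardt} are improved by factors of almost $\sqrt d$ and $d$, respectively. For Gaussian constraints the same two expressions give the exact orders with no upper restriction on $m$ (Corollary \ref{cor:Gauss}).

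Our approach is related to the work of Gusakova and in Wolde-L\"ubke \cite{GW24} on Poisson-Laguerre tessellations. They view a tessellation as the boundary of a polyhedron and observe that cutting the polyhedron amounts to projecting its generators. A section is then a model of the same kind, whose defining function is a fractional integral of the original one \cite[Theorem 4.1]{GW24}. Similarly, we treat all sections of $P$ as one family, and we connect consecutive members of the family by an exact identity: the point at which a fixed ray leaves the shadow of $P\cap\RR^k$ is the image of an optimal vertex of $P\cap\RR^{k-1}$ (Lemma \ref{lm:section}). Counting shadow edges thereby reduces to estimating the spherical caps which this single vertex determines. For the lower bounds we adapt a device from \cite[Theorem 5.1 and Proposition 5.8(i)]{GW24}, namely that weighting a dual cell by its volume turns the distribution of its height into an elementary one (Lemma \ref{lm:beta}). We prove the required versions directly.

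Several other ingredients are known. Averaging over the shadow plane is due to Borgwardt, and the gain from the small angle covered in each stage of the algorithm underlies the asymptotic result of H\"ofner. Kelner and Spielman \cite{KS06} count the edges of a shadow by comparison with its perimeter (see also \cite{DH20,BH25}), and we use the polar angle in a similar way. Lemma \ref{lm:sampling} is a weighted form of the sampling lemma of G\"artner and Welzl \cite{GaW01}.

Section 2 introduces the model and contains two estimates for spherical caps. Section 3 deals with the shadows of the sections of $P$, and in Section 4 the results are applied to the algorithm.

\section{Preliminaries}

\subsection{Notation}

The letters $c,C$ denote positive universal constants, whose values may change from line to line. We write $\lin$, $\pos$ and $\conv$ for the linear, positive and convex hull, $\proj_W$ for the orthogonal projection onto $W$, $r_\pm:=\max(\pm r,0)$ and $\EE[X;A]:=\EE[X\one_A]$. We identify $\RR^k$ with $\lin(e_1,\dots,e_k)\subseteq\RR^d$ and put $x^{(k)}:=\proj_{\RR^k}x$. A coordinate $\xi$ of a uniform point of $\Sph^{n-1}$ satisfies $\EE\xi^2=1/n$ and $\EE\xi^4\le3/n^2$, so that by H\"older's inequality
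\begin{equation}\label{eq:coordinate}
 (3n)^{-1/2}\le\EE|\xi|\le n^{-1/2}.
\end{equation}

The function $\Phi_d(t)$ increases in $t$ and decreases to $\sqrt{2\log t}$ as $d\to\infty$. In particular $\Phi_d(t)>1$ for $t\ge2$. Moreover,
\begin{equation}\label{eq:growth}
 \Phi_d(at)\le\sqrt2\,a\,\Phi_d(t),\qquad a\ge1,\ t\ge2.
\end{equation}
Indeed, with $p=2/(d-1)\le2$ we have $(at)^p-1=a^p(t^p-1)+(a^p-1)$, where $a^p-1\le\frac p2(a^2-1)$ by convexity in $p$, and $\frac p2\le t^p-1$.

\subsection{The rotation-symmetry model and its sections}

Throughout, $d\ge2$ and $a_1,\dots,a_m,v$ are independent random vectors in $\RR^d\setminus\{0\}$ with rotationally invariant, not necessarily equal, distributions. Our upper bounds do not depend on these distributions. Conditioning on the lengths of the $a_i$, we may therefore assume that
\[
 P=\{x\in\RR^d\colon\ip{\theta_i}{x}\le b_i,\ i=1,\dots,m\},
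\]
where $\theta_1,\dots,\theta_m$ are independent and uniform on $\Sph^{d-1}$ and $b_1,\dots,b_m>0$ are fixed. The case $b_1=\dots=b_m=1$ is called the \emph{spherical model}.

The section $P_k:=P\cap\RR^k$ is the polyhedron in $\RR^k$ defined by the projected vectors $\theta_i^{(k)}$, and its law is invariant under orthogonal maps of $\RR^k$. Almost surely any $k$ of these vectors are linearly independent, their spans are in general position with respect to any given subspace, and no point of $\RR^k$ satisfies more than $k$ constraints with equality. We use these facts without further mention. In particular, a given non-zero linear function which is bounded above on $P_k$ has a unique maximizer, at which exactly $k$ constraints are tight.

The function $\ip u\cdot$, $u\in\RR^k\setminus\{0\}$, is bounded above on $P_k$ if and only if $u\in\pos(\theta^{(k)}_1,\dots,\theta^{(k)}_m)$. Wendel's theorem \cite[Theorem 8.2.1]{SW} states that the convex hull of $m+1$ i.i.d.\ symmetric points in general position in $\RR^k$ misses the origin with probability $2^{-m}\sum_{i<k}\binom mi$. Replacing $-u$ by an independent copy of $\theta_1^{(k)}$, we obtain
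\begin{equation}\label{eq:Wendel}
 \PP\big(\ip u\cdot\text{ is bounded above on }P_k\big)=\PP\big({\rm Bin}(m,\tfrac12)\ge k\big).
\end{equation}

\begin{remark}
If $P$ is bounded, the radial projections of its facets are the cells of a spherical Laguerre tessellation (see \cite{Spa26}), and $P_k$ corresponds to a section of it. For $k<d$ the density of $\theta_i^{(k)}$ is proportional to $(1-\|x\|^2)_+^{(d-k)/2-1}$. As a function of $-\|x\|^2$ this is the fractional integral of order $(d-k)/2$ of a point mass, as in \cite[Theorem 4.1]{GW24}. By the semigroup property all these laws have the same one-dimensional marginal, which we study next.
\end{remark}

\subsection{Spherical caps}

Let $d\ge3$. A coordinate $X$ of a uniform point of $\Sph^{d-1}$ has density $f(s)=f(0)(1-s^2)^{(d-3)/2}$ on $(-1,1)$, and we put $f=0$ elsewhere. Let $F$ be its distribution function and $\Fb:=1-F$. For $0\le s<1$ define
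\[
 M(s):=\EE[X\mid X>s],\qquad p(s):=(1-s^2)^{\frac{d-1}2},\qquad q(s):=\frac{\sqrt{d-1}\,s}{\sqrt{1-s^2}}=\Phi_d\big(1/p(s)\big).
\]
Integrating $rf(r)$ over $(s,1)$ gives
\begin{equation}\label{eq:cap}
 (1-s^2)f(s)=(d-1)\Fb(s)M(s).
\end{equation}
Since $f$ is log-concave, $f(s+r)/f(r)$ is non-increasing in $r\in[0,1)$, and hence $M(s)-s\le M(0)$. Clearly $M(s)\ge\max(s,M(0))$. From \eqref{eq:cap} we get $p=2\Fb M/M(0)$, and together with \eqref{eq:coordinate} this yields
\begin{equation}\label{eq:cap2}
 s\le M(s)\le s+d^{-1/2},\qquad 2\Fb(s)\le p(s)\le2\big(1+\sqrt{3d}\,s\big)\Fb(s),\qquad f(0)\le\sqrt d/2.
\end{equation}

\begin{lemma}\label{lm:caps}
Let $d\ge3$, $t\ge2$ and $\Phi=\Phi_d(t)$.
\begin{itemize}
\item[(a)] Put $\psi(s):=f(s)\big(\sqrt{(1-s^2)/(d-1)}+s/\Phi\big)$ for $0\le s<1$ and $\psi(s):=0$ for $s\ge1$. Then $\psi(s)\le6\Phi\,(\Fb(s)+1/t)$ for all $s\ge0$.
\item[(b)] If $t\ge6$, $0\le s<1$ and $\Fb(s)\le8/(3t)$, then $s\ge1/(9\sqrt d)$ and $q(s)\ge c\,\Phi$.
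\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $s_0$ by $p(s_0)=1/t$, so that $q(s_0)=\Phi$. By \eqref{eq:cap}, \eqref{eq:cap2} and $(1-s^2)^{-1/2}\le1+q(s)$ we have
\[
 \psi(s)=\Fb(s)\frac{\sqrt{d-1}\,M(s)}{\sqrt{1-s^2}}\Big(1+\frac{q(s)}{\Phi}\Big)\le\Fb(s)\,(1+2q(s))\Big(1+\frac{q(s)}{\Phi}\Big),
\]
which is at most $6\Phi\Fb(s)$ for $s\le s_0$. Bernoulli's inequality and $p(s_0)\le1/2$ give $s_0^2\ge1/(d-1)$, whence $(d-2)^{-1/2}\le\sqrt2s_0$. The function $f$ is non-increasing on $[0,\infty)$, and $sf(s)$ is non-increasing for $s\ge(d-2)^{-1/2}$. Thus for $s\ge s_0$ we obtain $\psi(s)\le\sqrt2\,\psi(s_0)\le6\sqrt2\,\Phi\Fb(s_0)\le6\Phi/t$.

(b) We have $\frac1{18}\le\frac12-\Fb(s)\le sf(0)$, which gives the first claim. Then \eqref{eq:cap2} shows that $p(s)\le C_1ds^2/t$ with a universal $C_1$. Let $A^2=3C_1+1$ and define $s'$ by $q(s')=Aq(s)$. Then
\[
 p(s)/p(s')=\big(1+(A^2-1)s^2\big)^{\frac{d-1}2}\ge(A^2-1)ds^2/3=C_1ds^2.
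\]
Hence $p(s')\le1/t$, that is, $Aq(s)\ge\Phi$.
\end{proof}

\section{Shadows of sections}\label{sec:shadows}

In this section we fix $2\le k\le\min(d,m)$ and abbreviate $\Phi:=\Phi_d(2m/k)$. We do not assume that $m\ge d$.

\subsection{Shadow edges}

Let $W$ be a two-dimensional linear subspace of $\RR^k$ and $Q:=\proj_WP_k$. Denote by $S_k$ and $Z_k$ the numbers of vertices and of (possibly unbounded) edges of $Q$. Their distributions do not depend on $W$, and $Z_k-2\le S_k\le Z_k$. The shadow size from the introduction is $S=S_d$.

The letter $B$ always denotes a subset of $\{1,\dots,m\}$ with $k-1$ elements. The equations $\ip{\theta_i}{x}=b_i$, $i\in B$, define a line $L_B$ in $\RR^k$. We parametrize it by
\[
 x(t)=x_0+tn,\qquad \|n\|=1,\quad x_0\perp n,\qquad \rho:=\|x_0\|,\qquad R=R(t):=\|x(t)\|,
\]
suppressing $B$ in the notation. Put $E_B:=L_B\cap P$ and $N_B:=\pos(\theta_i^{(k)}\colon i\in B)\subset n^\perp$, where orthogonal complements are taken in $\RR^k$. We call $E_B$ a \emph{shadow edge} if $E_B\ne\emptyset$ and $N_B\cap W\ne\{0\}$. Almost surely $W$ meets the span of any $k-2$ of the vectors $\theta_i^{(k)}$ only in the origin. Hence the edges of $Q$ correspond bijectively to the shadow edges, and the unit vector $w\in N_B\cap W$ is the outer normal of $\proj_WE_B$. Since all $b_i$ are positive, $h:=\ip{x_0}{w}>0$.

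We give each non-empty $E_B$ a random \emph{mark}. Choose $\sigma$ uniformly from $[-\rho/\Phi,\rho/\Phi]$, using independent randomness for each $B$, and let the mark be the point of $E_B$ nearest to $x(\sigma)$. Let $\Delta_k$ be the sum, over all shadow edges, of the angle between $w$ and the projection of the mark onto $W$. Each of these angles is less than $\pi/2$.

\subsection{Main results: the size of the shadow}

\begin{theorem}\label{thm:shadow}
For all $2\le k\le\min(d,m)$ we have
\[
 \EE S_k\le C\,k^{3/2}\,\Phi_d(2m/k).
\]
In the spherical model with $m\ge3k$ we also have $\EE S_k\ge c\,k^{3/2}\,\Phi_d(2m/k)$.
\end{theorem}

\begin{remark}
The lower bound needs some restriction on $m$. Changing the signs of the $\theta_i$ shows that $\PP(N_B\cap W\ne\{0\})=2^{2-k}$, so that $\EE S_k\le k2^{2-k}$ for $m=k$. We make no claim about the exact order of $\EE S_k$ for $k\le m<3k$.
\end{remark}

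The theorem follows from the next proposition. Its estimate for $\Delta_k$ will be needed in Section \ref{sec:algorithm}.

\begin{proposition}\label{prop:edges}
We have $\EE Z_k\le Ck^{3/2}\Phi$ and $\EE\Delta_k\le Ck\Phi$. In the spherical model with $m\ge3k$ we have $\EE Z_k\ge ck^{3/2}\Phi$.
\end{proposition}

\subsection{Reduction to the next lower section}\label{sec:reduction}

In this subsection $d\ge3$. By rotation invariance we may take $W$ to be uniformly distributed and independent of the constraints and marks. For given $B$, let now $w$ be one of the two unit vectors in $W\cap n^\perp$, chosen by a fair coin, and $h=\ip{x_0}w$. Since $N_B$ contains at most one of these two vectors, an expected sum over the shadow edges equals twice the corresponding expected sum over all $B$ with $E_B\ne\emptyset$ and $w\in N_B$. For non-negative random functions $\Gamma=\Gamma_B(t)$ we accordingly write
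\[
 \cI[\Gamma]:=2\sum_B\EE\Big[\one(w\in N_B)\int_\RR\Gamma_B(t)\dd t\Big].
\]

Complete $w$ to an orthonormal basis of $W$ by $w'=\sqrt\beta\,n+\sqrt{1-\beta}\,w''$, where $\beta=\|\proj_Wn\|^2$. The law of $W$ is invariant under the orthogonal maps fixing $n$. Hence, given the constraints, $(w,w'')$ is a uniform orthonormal pair in $n^\perp$ which is independent of $\beta$, and $\PP(\beta>r)=(1-r)^{(k-2)/2}$ for $0\le r<1$. (For $k=2$ we have $\beta=1$ and put $w''=0$.) In particular $\EE\beta=2/k$ and $\PP(\beta>1/k)\ge e^{-1/2}$. On the event $w\in N_B$ put
\[
 g:=\ip{x(t)}{w'},\qquad \delta:=\arctan\frac gh,\qquad \delta':=\frac{{\rm d}\delta}{{\rm d}t}=\frac{\sqrt\beta\,h}{h^2+g^2},\qquad y:=\frac{\sqrt k\,h}{R},
\]
so that $|\delta|$ is the angle between $w$ and $\proj_Wx(t)$. Further let $\lambda(r):=\min(r,1/r)$. Denote by $\EE'$ the expectation over $(\beta,w'')$ alone. We have $\EE'g^2=(2t^2+\rho^2-h^2)/k\le2R^2/k$, and the Cauchy-Schwarz inequality gives
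\begin{equation}\label{eq:delta}
 \EE'|\delta|\le2\min(1,1/y),\qquad
 \EE'\delta'\ge\frac{(\EE\beta^{1/4})^2\,h}{h^2+2R^2/k}\ge\frac{y}{e(y^2+2)R}\ge\frac{\lambda(y)}{3eR}.
\end{equation}
Given $W$ and $\theta_i$, $i\in B$, the point $x(t)$ belongs to $P$ with probability
\[
 G_B(R):=\prod_{j\notin B}F(b_j/R).
\]

Let $\cE$ be the event that $\ip{e_1}{\cdot}$ is bounded above on the lower section $P_{k-1}$. On $\cE$ let $x^*$ be the maximizer and $B^*$ the set of its $k-1$ tight constraints, and put $R^*:=\|x^*\|$ and $r^*:=\ip{e_1}{x^*}$. The following identity is the basis of both the upper and the lower bounds.

\begin{lemma}\label{lm:section}
For measurable functions $\Xi_B\colon(0,\infty)^2\to[0,\infty)$ we have
\[
 \cI\Big[G_B(R)\,\Xi_B\big(R,\sqrt{h^2+g^2}\big)\,\delta'\Big]=2\pi\,\EE\big[\Xi_{B^*}(R^*,r^*);\cE\big].
\]
\end{lemma}

The next two lemmas concern a single set $B$. The first is a Rice formula. The second will allow us to disregard small values of $y$, for which the lower bound in \eqref{eq:delta} is weak.

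\begin{lemma}\label{lm:Rice}
Given $\theta_i$, $i\in B$, the right and the left endpoint of the interval $\{t\colon x(t)\in P\}$ have the sub-probability densities $\mu_+$ and $\mu_-$ on $\RR$, where
\[
 \mu_\pm(t)=\frac{G_B(R)}{R}\sum_{j\notin B,\ s_j<1}\frac{f(s_j)}{F(s_j)}\,\EE\Big(s_j\frac tR+\sqrt{1-s_j^2}\,\frac\rho R\,\xi\Big)_\pm,\qquad s_j:=\frac{b_j}R,
\]
and the expectation is taken over a coordinate $\xi$ of a uniform point of $\Sph^{d-2}$.
\end{lemma}

\begin{lemma}\label{lm:angle}
Let $Y:=\sqrt k\,h/\rho$. For every $B$ and every measurable $\Xi\ge0$ we have
\[
 \EE\big[\Xi(\rho)\one(Y\le1);\,w\in N_B\big]\le C\,\EE\big[\Xi(\rho)\lambda(Y);\,w\in N_B\big].
\]
\end{lemma}

The last two lemmas describe the vertex $x^*$.

\begin{lemma}\label{lm:sampling}
We have
\[
 \EE\Big[\sum_{j\notin B^*}\frac{\Fb(b_j/R^*)}{F(b_j/R^*)};\cE\Big]\le k-1,\qquad
 \EE\Big[\sum_{j\notin B^*}\frac{1}{F(b_j/R^*)};\cE\Big]\le m.
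\]
In the spherical model, moreover, $\EE[\Fb(1/R^*);\cE]\le(k-1)/(m+1)$.
\end{lemma}

\begin{lemma}\label{lm:beta}
Consider the spherical model and let $\ell=k-1$. For every measurable $\Xi\ge0$,
\begin{equation}\label{eq:beta}
 \EE\Big[\Big(\frac{R^*}{r^*}\Big)^{\ell}\,\Xi\Big(\frac1{R^*}\Big);\cE\Big]
 =\ell\binom m\ell\int_0^1\Xi(s)\Big(\frac{M(s)}{s}\Big)^{\ell-1}\Fb(s)^{\ell-1}F(s)^{m-\ell}f(s)\dd s.
\end{equation}
If $m\ge3k$ and $J:=\{s\in(0,1)\colon \frac{k}{100m}\le\Fb(s)\le\frac{4k}{3m}\}$, then
\begin{equation}\label{eq:good}
 \PP\big(\cE,\ 1/R^*\in J,\ r^*\ge R^*/100\big)\ge1/16.
\end{equation}
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lm:section}]
The left-hand side is the expected sum, over the shadow edges $E_B$, of
\[
 \int_{\{t\colon x(t)\in E_B\}}\Xi_B\big(\|x(t)\|,\|\proj_Wx(t)\|\big)\,\delta'\dd t.
\]
Here $\delta'\dd t$ is the element of the polar angle of $\proj_Wx(t)$. The origin is an interior point of $Q$, so every ray from the origin in $W$ meets the boundary of $Q$ at most once. The sum is therefore an integral over these rays, in which a ray contained in $Q$ contributes zero. By rotation invariance its expectation is $2\pi$ times the expected contribution of the ray through $e_1$ in the plane $W=\lin(e_1,e_k)$.

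The points of $P_k$ projecting to $\lin(e_1)$ are exactly the points of $P_{k-1}$. Thus the ray leaves $Q$ if and only if $\cE$ occurs, it does so at $r^*e_1$, and $x^*$ is the only preimage of this point. The shadow edge containing $x^*$ is $E_{B^*}$, and the contribution is $\Xi_{B^*}(R^*,r^*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:Rice}]
Fix $j\notin B$ and define $\tau$ by $\ip{\theta_j}{x(\tau)}=b_j$. Since $d\ge3$, the pair $(\ip{\theta_j}{x_0},\ip{\theta_j}{n})$ has a density $\varphi$. Then $(\tau,\ip{\theta_j}n)$ has density $|r|\,\varphi(b_j-tr,r)$ at $(t,r)$. On the other hand, $\varphi(b_j-tr,r)$ is the density of $(\ip{\theta_j}{x(t)},\ip{\theta_j}n)$ at $(b_j,r)$. The first component of this pair has density $f(s_j)/R$ at $b_j$. Given that it equals $b_j$, we have $\theta_j=s_jx(t)/R+(1-s_j^2)^{1/2}\omega$ with a uniform unit vector $\omega\in\RR^d$ orthogonal to $x(t)$. So $\ip{\theta_j}n$ is then distributed as $s_jt/R+(1-s_j^2)^{1/2}\rho\xi/R$.

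Finally, $\tau$ is the right (left) endpoint if and only if $\ip{\theta_j}n$ is positive (negative) and $x(\tau)$ satisfies the remaining constraints. Given $\theta_j$ with $\tau=t$, the latter has probability $G_B(R)/F(s_j)$. Summation over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:angle}]
For $k=2$ we have $Y=\sqrt2$ whenever $w\in N_B$, so let $k\ge3$. We may assume that $\Xi$ is bounded, and we write $\nu[X]:=\EE[\Xi(\rho)X;\,w\in N_B]$. Let $u:=x_0/\rho$, let $\gamma$ be the standard Gaussian density on $n^\perp$, and put
\[
 \zeta(r):=(1-|r-1|)_+,\qquad \Psi(z):=\zeta(\ip zu)\,e^{\ip zu^2/2}\gamma(z),\qquad z\in n^\perp.
\]
The simplicial cone $N_B$ has the facets $N^j:=\pos(\theta_i^{(k)}\colon i\in B\setminus\{j\})$, $j\in B$, with inner unit normals $n_j\in n^\perp$. Since $e^{\ip zu^2/2}\gamma(z)$ is constant in direction $u$, the divergence theorem gives
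\begin{equation}\label{eq:div}
 \int_{N_B}\zeta'(\ip zu)\,e^{\ip zu^2/2}\gamma(z)\dd z=-\sum_{j\in B}\ip u{n_j}\int_{N^j}\Psi.
\end{equation}
We claim that for each $j\in B$
\begin{equation}\label{eq:positive}
 \EE\Big[\Xi(\rho)\ip u{n_j}\int_{N^j}\Psi\Big]\ge0.
\end{equation}
Condition on $\theta_i$, $i\in B\setminus\{j\}$. Let $U:=\lin N^j$, let $\tilde x\in U$ solve $\ip{\theta_i}{\tilde x}=b_i$ for $i\in B\setminus\{j\}$, and put $\tilde\rho:=\|\tilde x\|>0$. Then $x_0=\tilde x+\tau n_j$ for some $\tau\in\RR$. We have $\rho^2=\tilde\rho^2+\tau^2$, $\ip u{n_j}=\tau/\rho$, and $\ip zu=\ip z{\tilde x}/\rho$ for $z\in U$. Hence the bounded random variable in \eqref{eq:positive} is $\tau$ times a non-negative function of $\tau^2$. It suffices to show that the density of $\tau$ at a positive point is at least its density at the opposite point.

The vector $n_j$ is the normalized projection of $\theta_j$ onto the two-dimensional space $U^\perp$. Condition also on the length $a$ of the projection of $\theta_j$ onto the three-dimensional space $\lin(\tilde x)\oplus U^\perp$. The angle $\vartheta$ between this projection and $\tilde x$ has density $\frac12\sin\vartheta$ on $(0,\pi)$, and the equation $\ip{\theta_j}{x_0}=b_j$ reads
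\[
 \tilde\rho\cos\vartheta+\tau\sin\vartheta=b_j/a.
\]
It has no solution if $\rho<b_j/a$. For $\rho>b_j/a$ write $(\tilde\rho,\tau)=\rho(\cos\eta,\sin\eta)$ with $|\eta|<\pi/2$, and $b_j/a=\rho\cos\phi$ with $0<\phi<\pi/2$. The solutions are those of the angles $\vartheta=\eta\pm\phi\in(-\pi,\pi)$ which are positive, and $|{\rm d}\tau/{\rm d}\vartheta|=\rho\sin\phi/\sin\vartheta$. So the density of $\tau$ equals
\[
 \frac{(\sin(\eta+\phi))_+^2+(\sin(\eta-\phi))_+^2}{2\rho\sin\phi}.
\]
Changing the sign of $\tau$ only changes the sign of $\eta$, and $\sin(\eta\pm\phi)-\sin(-\eta\pm\phi)=2\sin\eta\cos\phi\ge0$ for $\eta\ge0$. This proves \eqref{eq:positive}.

Let $\chi>0$ be independent of everything else and such that $k\chi^2$ has the chi-square distribution with $k-1$ degrees of freedom. Then $\sqrt k\,\chi w$ has density $\gamma$, and its inner product with $u$ is $\chi Y$. By \eqref{eq:div} and \eqref{eq:positive} we have $\nu[\zeta'(\chi Y)e^{(\chi Y)^2/2}]\le0$. Therefore
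\begin{align*}
 \PP(\chi\le1)\,\nu[\one(Y\le1)]&\le\nu[\one(\chi Y\le1)]\le e^2\,\nu[\one(1\le\chi Y\le2)]\\
 &\le2e^2\,\nu[\lambda(\chi Y)]\le2e^2\,\EE[\chi+\chi^{-1}]\,\nu[\lambda(Y)].
\end{align*}
The median of a chi-square distribution is below its mean, so $\PP(\chi\le1)\ge1/2$. Further $\EE\chi\le1$, and $\EE\chi^{-1}=\sqrt{k/2}\,\Gamma(\frac{k-2}2)/\Gamma(\frac{k-1}2)$ is bounded for $k\ge3$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:sampling}]
Define $\cE_j$, $x_j^*$ and $R_j^*$ in the same way as $\cE$, $x^*$ and $R^*$, but with the $j$-th constraint removed. They are independent of $\theta_j$. Up to a null set, $\cE\cap\{j\notin B^*\}$ is the event that $\cE_j$ occurs and $x_j^*$ satisfies the $j$-th constraint, and then $x^*=x_j^*$. Hence for measurable $\Xi\ge0$
\[
 \EE\Big[\one(j\notin B^*)\frac{\Xi(b_j/R^*)}{F(b_j/R^*)};\cE\Big]=\EE\big[\Xi(b_j/R_j^*);\cE_j\big].
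\]
The choice $\Xi=1$ gives the second inequality. The first follows with $\Xi=\Fb$, because
\[
 \sum_{j=1}^m\EE\big[\Fb(b_j/R_j^*);\cE_j\big]=\sum_{j=1}^m\PP\big(\cE_j,\ \ip{\theta_j}{x_j^*}>b_j\big)\le\sum_{j=1}^m\PP(\cE,\ j\in B^*)\le k-1.
\]
This estimate, applied to the spherical model with $m+1$ constraints, gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:beta}]
We may replace the objective $e_1$ by an independent uniform vector $v'\in\Sph^{\ell-1}$. Let $A$ be the matrix with columns $\theta_1^{(\ell)},\dots,\theta_\ell^{(\ell)}$, and let $H=\{z\in\RR^\ell\colon\ip zu=s\}$, $\|u\|=1$, $s>0$, be the hyperplane through these points. The first $\ell$ constraints are tight at $x=u/s$. This point is feasible with probability $F(s)^{m-\ell}$, and it is then optimal if and only if $v'\in\pos A$. The simplex $\conv(0,A)$ has radial function $1/\ip{v'}x$ on $\pos A$. Writing its volume in polar coordinates, we get
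\[
 \EE\Big[\one(v'\in\pos A)\Big(\frac{\|x\|}{\ip{v'}x}\Big)^\ell\ \Big|\ A\Big]=\frac{|\det A|}{(\ell-1)!\,\omega_\ell\,s^\ell},
\]
where $\omega_\ell$ is the surface measure of $\Sph^{\ell-1}$.

Since $\ell<d$, the columns of $A$ have a density. By the affine Blaschke-Petkantschin formula \cite[Theorem 7.2.7]{SW}, integration over $(\RR^\ell)^\ell$ is integration over $u\in\Sph^{\ell-1}$, $s>0$ and $H^\ell$ with Jacobian $(\ell-1)!\operatorname{Vol}_{\ell-1}(\conv A)=|\det A|/s$. (For $\ell=1$ this is trivial.) The density of a column has integral $f(s)$ over $H$. Hence the left-hand side of \eqref{eq:beta} equals
\[
 \binom m\ell\frac1{(\ell-1)!}\int_0^1\Xi(s)F(s)^{m-\ell}f(s)^\ell s^{-\ell-1}\,\EE_s[(\det A)^2]\dd s,
\]
where under $\EE_s$ the columns are independent and conditioned to lie in $H$. Their second moment matrix has the eigenvalue $s^2$ in direction $u$ and the eigenvalue $(1-s^2)/(d-1)$ in the $\ell-1$ orthogonal directions. Expanding the determinant gives $\EE_s[(\det A)^2]=\ell!\,s^2((1-s^2)/(d-1))^{\ell-1}$, and \eqref{eq:beta} follows from \eqref{eq:cap}.

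Now let $m\ge3k$. By \eqref{eq:Wendel}, symmetry and Chebyshev's inequality,
\[
 \PP(\cE^c)=\PP\big({\rm Bin}(m,\tfrac12)\le k-2\big)\le\frac{m/8}{(m/6+2)^2}\le\frac3{32}.
\]
By Lemma \ref{lm:sampling} and Markov's inequality, the event $\cE':=\cE\cap\{\Fb(1/R^*)\le\frac{4k}{3m}\}$ thus has probability at least $1-\frac3{32}-\frac34=\frac5{32}$. If $\Fb(s)\le\frac{4k}{3m}$, then $M(s)/s\le10$ by Lemma \ref{lm:caps}(b) with $t=2m/k$ and by \eqref{eq:cap2}. We substitute $z=\Fb(s)$ in \eqref{eq:beta} and note that $\ell\binom m\ell z^{\ell-1}(1-z)^{m-\ell}$ is a probability density on $(0,1)$. Since $R^*\ge r^*$ and $k\le2\ell$, we obtain
\begin{align*}
 \PP\big(\cE',\ r^*<R^*/100\big)&\le100^{-\ell}\,10^{\ell-1}\le0.01,\\
 \PP\Big(\cE',\ \Fb(1/R^*)<\frac k{100m}\Big)&\le10^{\ell-1}\binom m\ell\Big(\frac k{100m}\Big)^\ell\le\frac1{10}\Big(\frac e5\Big)^\ell\le0.06.
\end{align*}
As $\frac5{32}-0.07>\frac1{16}$, this proves \eqref{eq:good}.
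\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edges}]
If $d=2$, then $k=2$ and $\Phi=\sqrt{m^2-1}$. In this case $Z_2\le m$, with equality in the spherical model, and $\Delta_2\le\pi m/2$. From now on let $d\ge3$.

\medskip
\textbf{Upper bounds:} Let $D$ be the sum over the shadow edges of $\min(1,1/y)$, evaluated at the mark. Since $y\le\sqrt k$, we have $Z_k\le\sqrt k\,D$. By \eqref{eq:delta} we have $\EE\Delta_k\le2\EE D$. So it suffices to show that $\EE D\le Ck\Phi$.

Given $W$ and $\theta_i$, $i\in B$, the parameter $t$ of the mark has the sub-probability density
\[
 \mu(t)=\frac\Phi{2\rho}\one(|t|\le\rho/\Phi)\,G_B(R)+\PP(\sigma<t)\,\mu_-(t)+\PP(\sigma>t)\,\mu_+(t),
\]
which is even. Let $t\ge0$. The first and the third term vanish unless $t\le\rho/\Phi$, and in that case $1/(2\rho)\le\rho/R^2$. For $a,a'\ge0$ we have $\EE(a+a'\xi)_-\le a'\EE|\xi|/2$ and $\EE(a+a'\xi)_+\le a+a'\EE|\xi|/2$. So Lemma \ref{lm:Rice} and \eqref{eq:coordinate} give
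\[
 \mu(t)\le\frac{\rho}{R^2}\,G_B(R)H_B(R),\qquad H_B(R):=\Phi+\sum_{j\notin B}\frac{\psi(b_j/R)}{F(b_j/R)},
\]
with $\psi$ as in Lemma \ref{lm:caps}(a). Consequently,
\begin{equation}\label{eq:D}
 \EE D\le\cI\Big[G_B(R)H_B(R)\,\frac\rho R\min(1,1/y)\,\frac1R\Big].
\end{equation}

Substitute $t=\rho\sinh r$, so that ${\rm d}t/R={\rm d}r$, and fix $B$ and $r$. With $a:=\cosh r\ge1$ we have $R=a\rho$, $y=Y/a$ and $\frac\rho R\min(1,1/y)=\min(1/a,1/Y)$. For $Y>1$ this is at most $\lambda(y)$, and for $Y\le1$ it equals $1/a$. To the part $Y\le1$ we apply Lemma \ref{lm:angle} with $\Xi(\rho)=G_B(a\rho)H_B(a\rho)/a$, and we use $\lambda(Y)/a\le\lambda(y)$. This shows that $\frac\rho R\min(1,1/y)$ may be replaced by $C\lambda(y)$ in \eqref{eq:D}. Now \eqref{eq:delta} and Lemma \ref{lm:section} yield
\[
 \EE D\le C\,\cI\big[G_B(R)H_B(R)\,\delta'\big]=2\pi C\,\EE\big[H_{B^*}(R^*);\cE\big].
\]
By Lemma \ref{lm:caps}(a) and Lemma \ref{lm:sampling} the last expectation is at most
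\[
 \Phi+6\Phi\Big((k-1)+\frac k{2m}\,m\Big)\le9k\Phi.
\]

\medskip
\textbf{Lower bound:} An edge has at most two endpoints, so $2\EE Z_k\ge\cI[\mu_++\mu_-]$. Suppose that $s=1/R$ belongs to the set $J$ from Lemma \ref{lm:beta}. By Lemma \ref{lm:caps}(b) we then have $s\ge1/(9\sqrt d)$ and $q(s)\ge c\Phi$. Since $\xi$ is symmetric and $\max(|t|,\rho)\ge R/\sqrt2$,
\[
 \EE\Big|s\frac tR+\sqrt{1-s^2}\,\frac\rho R\,\xi\Big|\ge\max\Big(s\frac{|t|}R,\ \sqrt{1-s^2}\,\frac\rho R\,\EE|\xi|\Big)\ge c\sqrt{\frac{1-s^2}{d-1}}.
\]
By \eqref{eq:cap} and $M(s)\ge s$ we have $f(s)\sqrt{(1-s^2)/(d-1)}\ge\Fb(s)q(s)\ge c\Phi k/m$. The sum in Lemma \ref{lm:Rice} has $m-k+1\ge2m/3$ equal terms, and we conclude that
\begin{equation}\label{eq:lower}
 \EE Z_k\ge ck\Phi\;\cI\big[G_B(R)\one(1/R\in J)/R\big].
\end{equation}
Apply Lemma \ref{lm:section} with $\Xi_B(R,r)=\one(1/R\in J,\ r\ge R/100)$. If $\sqrt{h^2+g^2}\ge R/100$, then $\delta'\le100\sqrt\beta/R$. Using \eqref{eq:good} and $\EE\sqrt\beta\le\sqrt{2/k}$ we get
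\[
 \frac{2\pi}{16}\le100\sqrt{2/k}\;\cI\big[G_B(R)\one(1/R\in J)/R\big].
\]
Together with \eqref{eq:lower} this gives $\EE Z_k\ge ck^{3/2}\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
The upper bound follows from $S_k\le Z_k$ and Proposition \ref{prop:edges}. Fix $W$ and $u\in W\setminus\{0\}$. If $\ip u\cdot$ is bounded above on $P_k$, its unique maximizer projects to a vertex of $Q$. For $m\ge3k$ we therefore have $\EE S_k\ge1/2$ by \eqref{eq:Wendel}. Hence $\EE Z_k\le\EE S_k+2\le5\EE S_k$, and the lower bound follows from Proposition \ref{prop:edges} as well.
\end{proof}

\section{The dimension-by-dimension algorithm}\label{sec:algorithm}

\subsection{Description of the algorithm}

We consider Borgwardt's algorithm \cite{Bor82,Bor87} in the following form. Denote by ${\rm LP}_k$ the problem of maximizing $\ip v\cdot$ over $P_k$. The problem ${\rm LP}_1$ is solved by one ratio test. For $k=2,\dots,d$, stage $k$ starts from the optimum of ${\rm LP}_{k-1}$. As in the proof of Lemma \ref{lm:section}, this point lies on a shadow edge of $P_k$ with respect to the plane $\lin(v^{(k-1)},e_k)$, which contains $v^{(k)}$. The algorithm follows this edge and the subsequent shadow edges in the direction of increasing objective. It either arrives at the optimum of ${\rm LP}_k$ or finds an unbounded improving edge. If some ${\rm LP}_k$ is unbounded, then so is \eqref{eq:LP}, and the algorithm stops.

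Let $T_k$ be the number of vertices of $P_k$ visited in stage $k$, each of which is reached by one pivot step. We put $T_k=0$ if the stage is not executed, which happens exactly when ${\rm LP}_{k-1}$ is unbounded. The total number of pivot steps is $T=T_2+\dots+T_d$.

\subsection{Main results: the number of pivot steps}

\begin{theorem}\label{thm:pivots}
For all $2\le k\le\min(d,m)$ we have
\[
 \EE[T_2+\dots+T_k]\le C\,k^2\,\Phi_d(2m/k),
\]
and in the spherical model $\EE[T_2+\dots+T_k]\ge c\,k^2\,\Phi_d(2m/k)$. In particular, for all $m\ge d\ge2$,
\[
 c\,d^{5/2}\sqrt{(2m/d)^{2/(d-1)}-1}\ \le\ \sup\EE T\ \le\ C\,d^{5/2}\sqrt{(2m/d)^{2/(d-1)}-1},
\]
where the supremum is taken over all rotationally invariant distributions of $a_1,\dots,a_m$.
\end{theorem}

\begin{remark}
The last expression is of order $d^2\sqrt{\log(2m/d)}$ for $d\le m\le de^d$, and of order $d^{5/2}m^{1/(d-1)}$ for $m\ge de^d$. The lower bound concerns this algorithm, and not all variants of the simplex method.
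\end{remark}

Since the constants do not depend on the ambient dimension, we may let it tend to infinity while keeping the dimension of the section fixed.

\begin{corollary}\label{cor:Gauss}
Let $a_1,\dots,a_m$ be standard Gaussian vectors in $\RR^d$, $d\ge2$. Then
\begin{align*}
 c\,d^{3/2}\sqrt{\log(2m/d)}&\le\EE S\le C\,d^{3/2}\sqrt{\log(2m/d)}&&\text{for all }m\ge3d,\\
 c\,d^{2}\sqrt{\log(2m/d)}&\le\EE T\le C\,d^{2}\sqrt{\log(2m/d)}&&\text{for all }m\ge d.
\end{align*}
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:pivots}]
We first consider a single stage $k$ and write $\Phi=\Phi_d(2m/k)$. Condition on $v$. After an orthogonal transformation of $\RR^{k-1}$, which does not change the law of $P_k$, the vector $v^{(k)}$ is a positive multiple of $\cos\alpha\,e_1+\sin\alpha\,e_k$ with $|\alpha|<\pi/2$, and the shadow plane is $W=\lin(e_1,e_k)$. The angle $\alpha$ is independent of $P_k$, and $\sin\alpha$ is a coordinate of a uniform point of $\Sph^{k-1}$. Thus $\alpha$ is symmetric and, by \eqref{eq:coordinate},
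\begin{equation}\label{eq:alpha}
 (3k)^{-1/2}\le\EE|\alpha|\le\tfrac\pi2\,k^{-1/2}.
\end{equation}

Write the outer normal of an edge of $Q=\proj_WP_k$ as $\cos\vartheta\,e_1+\sin\vartheta\,e_k$ with $\vartheta\in(-\pi,\pi]$. If the stage is executed, the projected path starts on the positive $e_1$-axis, on an edge whose normal angle $\vartheta_0$ satisfies $|\vartheta_0|<\pi/2$. It then runs through precisely those edges for which $\vartheta$ lies strictly between $\vartheta_0$ and $\alpha$. Let $K(\alpha)$ be their number, with $K(\alpha)=0$ if the stage is not executed. Then
\[
 K(\alpha)\le T_k\le K(\alpha)+1.
\]

\textbf{Upper bound for one stage:} Suppose that $\alpha>\vartheta_0$. The path moves in the directions $-\sin\vartheta\,e_1+\cos\vartheta\,e_k$ with $|\vartheta|<\pi/2$, so it stays in the half-plane $\ip{e_k}{\cdot}\ge0$. Consider an edge counted by $K(\alpha)$, and let $|\delta|$ be its contribution to $\Delta_k$. The projection of its mark lies in this half-plane and has polar angle $\vartheta\pm|\delta|\in(-\pi,\pi)$. Hence $-|\delta|\le\vartheta\le\alpha$. The case $\alpha<\vartheta_0$ is symmetric, and in both cases
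\[
 |\vartheta|\le|\alpha|+|\delta|.
\]
A rotation in the plane $W$ preserves the joint law of $P_k$ and its marks, shifts all angles $\vartheta$ by the same amount, and leaves the angles $|\delta|$ unchanged. Averaging over these rotations and using \eqref{eq:alpha} and Proposition \ref{prop:edges}, we obtain
\begin{equation}\label{eq:stageup}
 \EE T_k\le1+\frac1\pi\big(\EE|\alpha|\,\EE Z_k+\EE\Delta_k\big)\le Ck\,\Phi_d(2m/k).
\end{equation}

\textbf{Lower bound for one stage:} Consider the spherical model with $m\ge3k$. If $Q$ has an edge with $|\vartheta|<|\alpha|$, then $Q$ does not contain the positive $e_1$-axis, and the stage is executed. Every such edge other than the starting one is counted by $K(\alpha)$ or by $K(-\alpha)$. By rotation invariance the expected number of these edges is $\EE|\alpha|\,\EE Z_k/\pi$. So the symmetry of $\alpha$, \eqref{eq:alpha} and Proposition \ref{prop:edges} give $2\EE T_k\ge ck\Phi-1$. Moreover $T_k\ge1$ whenever ${\rm LP}_k$ is bounded, so $\EE T_k\ge1/2$ by \eqref{eq:Wendel}. Therefore
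\begin{equation}\label{eq:stagelow}
 \EE T_k\ge ck\,\Phi_d(2m/k),\qquad m\ge3k.
\end{equation}

\textbf{Summation:} For $2\le\ell\le k\le m$, inequality \eqref{eq:growth} gives $\ell\,\Phi_d(2m/\ell)\le\sqrt2\,k\,\Phi_d(2m/k)$. Summing \eqref{eq:stageup} over the stages $\ell=2,\dots,k$ proves the upper bound.

For the lower bound with $k\ge6$ we sum \eqref{eq:stagelow} over the stages $2\le\ell\le k/3$ and use $\Phi_d(2m/\ell)\ge\Phi_d(2m/k)$. If $k\le5$ and $m\ge6$, then \eqref{eq:stagelow} for the second stage alone is sufficient. Finally, if $2\le k\le m\le5$, then $\Phi_d(2m/k)\le\Phi_2(5)<5$, while $\EE T_2\ge1/4$ by \eqref{eq:Wendel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Gauss}]
Fix $d$ and $m$, and consider the spherical model in $\RR^{d'}$ with $d'>d$. The variables $S_d$ and $T_2+\dots+T_d$ are bounded by $2^m$. They are functions of $\theta_1^{(d)},\dots,\theta_m^{(d)}$ and of the direction of $v^{(d)}$, and they do not change when all $\theta_i^{(d)}$ are multiplied by $\sqrt{d'}$. As $d'\to\infty$, the density of $\sqrt{d'}\,\theta_i^{(d)}$ converges pointwise to the standard Gaussian density, so by Scheff\'e's lemma the laws converge in total variation. Hence $\EE S_d$ and $\EE[T_2+\dots+T_d]$ converge to the values of $\EE S$ and $\EE T$ for Gaussian constraints in $\RR^d$. Since $\Phi_{d'}(2m/d)\to\sqrt{2\log(2m/d)}$, the claims follow from Theorems \ref{thm:shadow} and \ref{thm:pivots}.
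\end{proof}

\end{document}
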